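\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\trace}{\mathop{\rm tr}}

\begin{document}

\title{Memory Effects and Non-Singular Equations for Fluids with Shear and Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kodama and Koide argued that bulk-viscous relativistic hydrodynamics is non-singular when the memory effect acts on an extensive quantity. We ask which second-order terms keep the equations regular along every flow once shear is included. For an arbitrary equation of state we find a combination of transport coefficients that must vanish. Otherwise smooth deformations take the fluid from equilibrium to arbitrary shear stress at almost constant energy density. The usual kinetic-theory coefficients fail this test. For scale-invariant coefficients we show that the stress stays bounded in exactly three families of theories, and we determine their accessible states. Without a vorticity term, or with that of kinetic theory, none of them stays causal. With the corotational derivative exactly two subfamilies do. In these the memory acts on material line or area elements.
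\end{abstract}

\section{Singular Behavior of a Viscous Fluid with Memory}

A viscous fluid can be causal near equilibrium and still evolve into states where its equations break down. Kodama and Koide \cite{KK}, building on Ref.~\cite{DKKM}, proposed to avoid this by applying the memory effect to the bulk pressure $\Pi$ times the volume of a fluid cell. They inferred that $\Pi\geq-\zeta/\tau_\Pi$ and that the mass matrix of the equation of motion stays positive. We begin with this example, since it already contains the mechanism we need.

As in Ref.~\cite{DKKM}, take $p=c_s^2\eps$ and $\zeta/\tau_\Pi=b\eps$, with constants $0\le c_s^2<1$ and $b>0$. Along a flow line with expansion rate $\theta$, the pair $x=(\eps,\Pi)$ obeys
\begin{equation}
\dot x=-\theta Qx-(0,\Pi/\tau_\Pi),\qquad
Q=\begin{pmatrix}1+c_s^2&1\\ b&\delta_\Pi\end{pmatrix}.
\label{Q}
\end{equation}
Memory on the extensive quantity gives $\delta_\Pi=1$, and memory on the density gives $\delta_\Pi=0$. The matrix $Q$ has distinct real eigenvalues $\mu_1,\mu_2$. Its eigenvectors are $r_i=(1,y_i)$, with $y_i=\mu_i-1-c_s^2$ and $y_1y_2=-b$. Writing $x=\xi_1r_1+\xi_2r_2$, we have
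\begin{equation}
\eps=\xi_1+\xi_2,\qquad h\equiv\eps+p+\Pi=\mu_1\xi_1+\mu_2\xi_2 .
\label{xi}
\end{equation}
In equilibrium $\xi_i=f_i\eps$, where $f_i>0$ and $f_1+f_2=1$. Equation (\ref{Q}) becomes $\dot\xi_i=-\mu_i\theta\xi_i-(\xi_i-f_i\eps)/\tau_\Pi$. Thus the quadrant $\xi_i>0$ is never left, and rapid compression or expansion brings the state arbitrarily near its edges.

The signal speed $V$ satisfies $hV^2=\sum_i\mu_i(\mu_i-1)\xi_i$. For a plane flow of velocity $w$ and Lorentz factor $\gamma$, the mass of Ref.~\cite{DKKM} is $\gamma h(1-w^2V^2)$. It is positive throughout the quadrant for all $|w|<1$ exactly when $0\le\mu_i\le2$. This never holds for $\delta_\Pi=0$, where $\det Q<0$. For $\delta_\Pi=1$ we have $y_i(y_i+c_s^2)=b$, and it holds exactly when $b\le1-c_s^2$. This is the sharp form of the claim of Ref.~\cite{KK}.

Two qualifications follow in that range. The lower edge lies below $\Pi=-b\eps$, so the bound $\Pi\geq-\zeta/\tau_\Pi$, which is correct for constant $\zeta/\tau_\Pi$, fails here. Also, the smaller $\mu_i$ lies in $(0,1)$, so $V^2<0$ near that edge. What protects the fluid is an invariant cone, and causality has to be checked on the whole cone.

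We now include the shear stress $\pi$. In a Fermi--Walker transported rest frame, let the velocity gradient be $L_{ij}=\nabla_ju_i$. We split it as $L=D+\omega$, with $\omega$ antisymmetric, $D=\sigma+\theta I/3$ symmetric and $\sigma$ traceless. The standard equations of Israel--Stewart type \cite{IS,DNMR,DJG} are
\begin{align}
\dot\eps&=-(\eps+p+\Pi)\theta-\pi:\sigma,\label{e1}\\
\dot\Pi+\Pi/\tau_\Pi&=-(\beta_\Pi+\delta_\Pi\Pi)\theta-\lambda_\Pi\,\pi:\sigma,\label{e2}\\
\dot\pi+\pi/\tau_\pi&=-\ell\sigma-\delta_\pi\theta\pi-\lambda\langle\pi\sigma\rangle+\kappa[\omega,\pi],
\qquad \ell=2\beta_\pi+\lambda_\pi\Pi,\label{e3}
\end{align}
together with momentum conservation. Here $\pi:\sigma=\trace\pi\sigma$, $|\pi|^2=\pi:\pi$, and $\langle\cdot\rangle$ is the symmetric traceless part. In the usual notation,
\[
(\beta_\Pi,\delta_\Pi,\lambda_\Pi)=\frac{(\zeta,\delta_{\Pi\Pi},\lambda_{\Pi\pi})}{\tau_\Pi},\qquad
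(\beta_\pi,\delta_\pi,\lambda_\pi,\lambda)=\frac{(\eta,\delta_{\pi\pi},\lambda_{\pi\Pi},\tau_{\pi\pi})}{\tau_\pi}.
\]
All coefficients are smooth functions of $\eps>0$, and $\tau_\Pi,\tau_\pi,\beta_\pi$ are positive. Three values of $\kappa$ are in use. Kinetic theory gives $\kappa=-1$, Refs.~\cite{BDHNR,Cordeiro} take $\kappa=0$, and $\kappa=1$ is the corotational derivative.

For $\kappa=0$, Bemfica {\it et al} \cite{BDHNR} found conditions for a given state to be causal, and Cordeiro {\it et al} \cite{Cordeiro} obtained necessary and sufficient ones. Heavy-ion simulations violate such conditions \cite{ChiuShen,Plumberg}, and even Bjorken flow can produce negative pressure \cite{MS}. One remedy is to change the equations at large stress \cite{Pratt,Chiu}. In this way Gavassino \cite{Gav} built bulk-viscous models that are causal along every flow. We ask instead for which coefficients the unmodified equations (\ref{e1})--(\ref{e3}) can never evolve into a bad state. To our knowledge this has not been determined. Treating the flow as a control is an idea from nonrelativistic rheology \cite{Renardy}, where Lie brackets have also been used \cite{Wilson}.

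A \emph{history} is a smooth function $L(t)$ on a finite interval. A state $X=(\eps,\Pi,\pi)$ is \emph{accessible} if some history produces it from an equilibrium state, with $\eps>0$ throughout. The theory is \emph{bounded} if $|\Pi|+|\pi|\le c\,\eps$ on all accessible states, for some constant $c$.

Every smooth solution in any spacetime defines a history on each flow line, so our positive results hold for all such solutions. Our counterexamples use only histories with $\omega=0$, and each of these is realized exactly. Indeed, if $\dot F=LF$, a homogeneous fluid at rest in the metric $-dt^2+|F(t)d{\bf x}|^2$ has velocity gradient $L$, and momentum conservation holds by symmetry.

We call Eqs.~(\ref{e1})--(\ref{e3}) without the terms $\Pi/\tau_\Pi$ and $\pi/\tau_\pi$ the \emph{frozen} equations. They are reversible and independent of the parametrization of time, so piecewise constant histories can be smoothed without changing the path. If we replace $L(t)$ by $L(t/T)/T$ and rescale time, the only change in the full equations is a factor $T$ in the relaxation terms. Letting $T\to0$, we see that \emph{every frozen path in $\eps>0$ is a uniform limit of true paths}.

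\section{Pumping of Shear Stress by Rapid Deformations}

The first result holds for any equation of state. With a prime denoting $d/d\eps$, define
\begin{equation}
\Delta=\lambda\,(2\beta_\pi'+\lambda_\Pi\lambda_\pi)-2\beta_\pi\lambda'-\tfrac13\lambda^3 .
\label{Delta}
\end{equation}

\begin{theorem}\label{T1}
Suppose $\Delta(\eps_0)\neq0$. Let $\pi_*$ be any symmetric traceless matrix and let $\epsilon>0$. There is a history with $\theta=\omega=0$, lasting less than $\epsilon$, which takes the equilibrium state at $\eps_0$ to a state with $|\pi-\pi_*|<\epsilon$, while $|\eps-\eps_0|+|\Pi|<\epsilon$ throughout.
\end{theorem}

\noindent{\it Proof.} It suffices to treat the frozen equations. For $\theta=0$ they give $\Pi=\int_{\eps_0}^{\eps}\lambda_\Pi\,d\eps$. So $\ell$ becomes a function of $\eps$, with $\ell=2\beta_\pi$ and $\ell'=2\beta_\pi'+\lambda_\Pi\lambda_\pi$ at $\eps_0$.

Choose axes in which $\pi_*$ is diagonal and take $\sigma$ diagonal, so that $\pi$ stays diagonal. Represent $\pi$ by the complex number $z$ with $\pi_{jj}=\sqrt{2/3}\,{\rm Re}(z\zeta_3^j)$, where $\zeta_3$ is a primitive cube root of unity. Represent $\sigma$ in the same way by $s$. Then
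\[
(\dot\eps,\dot z)=-Y_s,\qquad Y_s=\big({\rm Re}(\bar zs),\ \ell s+\nu\bar z\bar s\big),\qquad \nu=\lambda/\sqrt6 .
\]
The field $Y_s$ is real-linear in $s$, and $Y_z$ has $\eps$-component $|z|^2$. Direct calculation gives
\[
Y_{iz}=\big(0,\ i(\ell z-\nu\bar z^2)\big),\qquad
[Y_1,Y_i]=\big(0,\ i((\ell'-2\nu^2)z-\nu'\bar z^2)\big).
\]
The determinant of these two vectors in the $z$-plane is
\[
\big[\ell\nu'-\nu(\ell'-2\nu^2)\big]\,{\rm Im}\,z^3 ,
\]
and the square bracket equals $-\Delta/\sqrt6$ at $\eps_0$.

Let $\mathcal I$ be a small open interval around $\eps_0$. Let $\Sigma$ be one of the six open sectors on which ${\rm Im}\,z^3\ne0$, chosen so that its closure contains the point representing $\pi_*$. On the connected manifold $\mathcal I\times\Sigma$, the fields $Y_1$, $Y_i$ and $[Y_1,Y_i]$ span every tangent space. By the Chow--Rashevskii theorem \cite{AS}, any two points are then joined within it by a finite chain of integral curves of $\pm Y_1$ and $\pm Y_i$. Finally, a short pulse with $-s\in\Sigma$ takes the equilibrium state into $\mathcal I\times\Sigma$, because $z=-\ell st+O(t^2)$. \hfill$\square$

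\medskip
Thus, if $\Delta\neq0$ at even one energy density, the theory is unbounded. The rest-frame inertia $hI+\pi$ acquires a negative eigenvalue, and the null energy condition fails. The condition $\Delta=0$ plays the role of the integrability conditions of hypoelasticity \cite{Bernstein}.

The proof allows the coefficients to depend also on a conserved density, which is constant when $\theta=0$. It also allows extra terms without gradients, such as $\varphi_7\langle\pi\pi\rangle$, since these drop out as $T\to0$.

The leading small-mass coefficients of Ref.~\cite{DJG} are $\beta_\pi=(\eps+p)/5$, $\lambda=10/7$, $\lambda_\pi=6/5$ and $\lambda_\Pi=\frac85(\frac13-c_s^2)$, where $c_s^2=p'$. They give
\[
\Delta=\frac{76}{35}\left(\frac{661}{2793}-c_s^2\right).
\]
Theorem \ref{T1} therefore applies wherever $c_s^2\ne661/2793$, and in particular to the conformal fluid. No choice of relaxation times prevents this.

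\section{Memory Effects on Invariant Cones}

We next classify the bounded theories in the \emph{scale-invariant} class. Here $p=c_s^2\eps$, the ratios $b=\beta_\Pi/\eps$ and $\beta_\pi/\eps$ are positive constants, and $\delta_\Pi,\delta_\pi,\lambda_\Pi,\lambda_\pi,\lambda,\kappa$ are constants. The relaxation times remain arbitrary functions of $\eps$. We use the basis $r_1,r_2$ of Section 1, labelled in either order, and expand
\[
v\equiv(1,\lambda_\Pi)=\alpha_1r_1+\alpha_2r_2,\qquad \ell(x)=l_1\xi_1+l_2\xi_2 .
\]
Then $\alpha_1+\alpha_2=1$, and Eqs.~(\ref{e1}) and (\ref{e2}) become
\begin{equation}
\dot\xi_i=-\mu_i\theta\xi_i-\alpha_i\,\pi:\sigma-(\xi_i-f_i\eps)/\tau_\Pi .
\label{xidot}
\end{equation}

\begin{theorem}\label{T2}
A scale-invariant theory is bounded if and only if, for some labelling, one of the following holds at every $\eps>0$.
\begin{itemize}
\item[\rm(I)] $\lambda\ne0$, $\ \alpha_2=l_2=0$, $\ \delta_\pi=\mu_1$, $\ l_1=\lambda^2/3$, and $\tau_\Pi\ge f_2\tau_\pi$.
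\item[\rm(II)] $\lambda=0$, $\ \alpha_2=l_2=0$, $\ \delta_\pi=\mu_1$, and $\tau_\Pi\ge f_2\tau_\pi$.
\item[\rm(III)] $\lambda=0$, $\ 2\delta_\pi=\mu_1+\mu_2$, $\ (l_1,l_2)=g\,(\alpha_2,\alpha_1)$ with $g>0$, and $\tau_\Pi\ge(\frac12-\sqrt{f_1f_2})\,\tau_\pi$.
\end{itemize}
Define the open cone $\Omega$ by $\xi_1,\xi_2>0$ together with, respectively,
\begin{align*}
&{\rm(I)}\quad N\equiv\tfrac13\xi_1I+\pi/\lambda\ \text{ is positive definite},\\
&{\rm(II)}\quad |\pi|^2<R^2\equiv l_1\xi_1^2,\qquad\quad
{\rm(III)}\quad |\pi|^2<R^2\equiv 2g\xi_1\xi_2 .
\end{align*}
No history leaves $\Omega$, and the accessible states are dense in $\Omega$.
\end{theorem}

\noindent{\it Proof.} The frozen equations are linear in $X$. Let $\mathcal G$ be the group generated by their flows for constant $L$ with $\omega=0$, and let $E=(1,0,0)$ be the equilibrium state of unit energy density.

\medskip\noindent{\it Step 1: $\Omega$ is invariant.} In cases (I) and (II),
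\[
\dot\xi_2=-(\mu_2\theta+f_1/\tau_\Pi)\xi_2+f_2\xi_1/\tau_\Pi .
\]
Put $J=(1/\tau_\pi-f_2/\tau_\Pi)\xi_1+f_1\xi_2/\tau_\Pi$. In case (I), with $m=\mu_1-\lambda/3$, Eqs.~(\ref{e3}) and (\ref{xidot}) combine into
\begin{equation}
\dot N=-m\theta N-\tfrac\lambda2(DN+ND)+\kappa[\omega,N]-N/\tau_\pi+\tfrac13JI .
\label{Ndot}
\end{equation}
This has the Johnson--Segalman form \cite{JS}, and positivity follows as for conformation tensors \cite{Hulsen}. Let $\dot\Phi=(\frac m2\theta I+\frac\lambda2D+\kappa\omega)\Phi$, with $\Phi(0)=I$. Then
\begin{equation}
(\Phi^TN\Phi)(t)=e^{-\int_0^t dt''/\tau_\pi}N(0)+\frac13\int_0^tdt'\,e^{-\int_{t'}^tdt''/\tau_\pi}\,(J\,\Phi^T\Phi)(t').
\label{memory}
\end{equation}
In the other two cases, $W=R^2-|\pi|^2$ obeys
\[
\dot W=-2(\delta_\pi\theta+1/\tau_\pi)W+
\begin{cases}2l_1\xi_1J&{\rm(II)},\\ 2g\tilde J&{\rm(III)},\end{cases}
\]
where $\tilde J=(2/\tau_\pi-1/\tau_\Pi)\xi_1\xi_2+(f_2\xi_1^2+f_1\xi_2^2)/\tau_\Pi$. In case (II), $l_1=2\beta_\pi/(f_1\eps)$ is positive.

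The stated inequalities for $\tau_\Pi$ say exactly that $J\ge0$, or $\tilde J\geq0$, for all $\xi_i>0$. In $\Omega$ we have $|\Pi|+|\pi|\le c\,\eps$, so Eq.~(\ref{e1}) keeps $\eps$ in a compact subset of $(0,\infty)$ over a finite history. All source terms above are nonnegative, so the boundary of $\Omega$ cannot be reached. Hence the theory is bounded.

\medskip\noindent{\it Step 2: $\mathcal G$ and rescalings act transitively on $\Omega$.} The frozen flows preserve $\Omega$, since the sources are then absent. Because $\mu_1\neq\mu_2$, expansions and rescalings take $E$ to every state with $\xi_i>0$ and $\pi=0$.

In case (I), a constant shear then gives $N=\frac13\xi_1e^{-\lambda t\sigma}$, which is an arbitrary positive matrix. In case (II), it is an arbitrary Lorentz boost of $(\sqrt{l_1}\xi_1,\pi)$. In case (III), take $\pi=k\sigma$ with $|\sigma|=1$. The shear preserves $W$ and gives $\dot k=-\ell$, while a rescaled expansion changes $\xi_1/\xi_2$ freely at fixed $k$ and $W$. Since $\ell\neq0$ for a suitable ratio, $k$ can be moved both ways from any value. By connectedness it takes all values.

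This proves transitivity. The initial energy density is arbitrary, so the accessible states are dense in $\Omega$.

\medskip\noindent{\it Step 3: the inequality for $\tau_\Pi$ is necessary.} First, any $X$ outside the closure $\bar\Omega$ has $\eps(GX)<0$ for some $G\in\mathcal G$. Indeed, up to a positive factor, Step 2 shows that $\eps(GX)$ can be made any of the following:
\begin{itemize}
\item[(I)] $\trace(PN)+a\xi_2$, with $P>0$ and $a>0$;
\item[(II)] $a\xi_2$, with $a>0$, plus the Lorentz product of $(\sqrt{l_1}\xi_1,\pi)$ with a future timelike vector;
\item[(III)] the product of $X$ with a vector of $\Omega$ in the Lorentzian form $W$.
\end{itemize}
These functionals are all nonnegative only on $\bar\Omega$.

If the inequality fails at some $\eps$, then $J<0$, or $\tilde J<0$, at a point with this $\eps$ where $\xi_i>0$ and $\det N=0$, or $W=0$. With $L=0$ this boundary point leaves $\bar\Omega$, and so do nearby accessible states. A frozen path then takes them to $\eps=0$ with $X\neq0$. Along it $(|\Pi|+|\pi|)/\eps$ diverges, so the theory is unbounded.

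\medskip\noindent{\it Step 4: the relations between the coefficients are necessary.} Write the frozen equations for $\omega=0$ as $\dot X=-(\theta A+B_\sigma)X$, where $B_\sigma=C_\sigma(v,\ell)+\lambda S_\sigma$ and
\begin{gather*}
A(x,\pi)=(Qx,\delta_\pi\pi),\qquad S_\sigma(x,\pi)=(0,\langle\pi\sigma\rangle),\\
C_\sigma(u,\phi)(x,\pi)=\big((\pi:\sigma)u,\ \phi(x)\sigma\big).
\end{gather*}
Here $u$ is a vector and $\phi$ a covector in the $x$-plane.

Suppose the theory is bounded. Frozen paths from $E$ obey the same bound, and they cannot reach $\eps=0$, as this would force $X=0$. So the closed convex cone $K$ generated by $\mathcal GE$ is $\mathcal G$-invariant and lies in $\{|\Pi|+|\pi|\le c\,\eps\}$. The point $E$ is interior to $K$, because $E$, $AE$ and the vectors $B_\sigma E$ span the state space.

Let $\mathfrak h$ be the Lie algebra of the group of linear automorphisms of $K$. It contains $A$, all $B_\sigma$ and the identity. If $H\in\mathfrak h$ annihilates an interior point $X_0$, then $e^{tH}$ preserves the compact neighborhood $(K-X_0)\cap(X_0-K)$ of the origin. Hence:
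\begin{quote}
($*$) such an $H$ has no nonzero real eigenvalue, and it vanishes if it is nilpotent.
\end{quote}

Let $U$ be the vector space of pairs $(u,\phi)$ with $C_\sigma(u,\phi)\in\mathfrak h$ for all $\sigma$. For a pair in $U$, $u=0$ if and only if $\phi=0$. Indeed, $C_\sigma(u,0)$ is nilpotent and annihilates $E$. The flow of $C_\sigma(0,\phi)$ with $\phi\neq0$ would make $\pi$ arbitrarily large at fixed $\eps$.

With $\hat Q=Q-\delta_\pi$, we have
\[
[A,S_\sigma]=0,\qquad [A,C_\sigma(u,\phi)]=C_\sigma(\hat Qu,-\phi\hat Q).
\]
Thus $U$ is invariant under $\mathcal T(u,\phi)=(\hat Qu,-\phi\hat Q)$ and contains $\mathcal T(v,\ell)$.

Assume first that $\lambda\ne0$ and that $U$ contains a nonzero pair $(u,\phi)$. Choose an interior point $(x_0,0)$ with $\phi(x_0)\ne0$. The operator
\[
H=B_\sigma-\frac{\ell(x_0)}{\phi(x_0)}\,C_\sigma(u,\phi)
\]
annihilates it. But for $\sigma={\rm diag}(1,1,-2)$, the state whose only nonzero entries are $\pi_{12}=\pi_{21}$ is an eigenvector of $H$ with eigenvalue $\lambda$. This contradicts ($*$). So $U=0$, and hence $\hat Qv=0$ and $\ell\hat Q=0$. These say that $\delta_\pi=\mu_1$ and $\alpha_2=l_2=0$ for a suitable labelling. Now $\Delta=\lambda(l_1-\lambda^2/3)$, which must vanish by Theorem \ref{T1}. This is case (I).

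Assume next that $\lambda=0$, so that $(v,\ell)\in U$. Label so that $\alpha_1>0$, and put $d_i=\mu_i-\delta_\pi$. The map $\mathcal T$ has eigenvalue $d_i$ on $(r_i,0)$ and $-d_i$ on $(0,\xi_i)$. Each spectral component of $(v,\ell)$ lies in $U$. The component for $d_1$ has a nonzero vector part, so it must have a nonzero covector part. Therefore $d_1=0$ or $d_1=-d_2$.

If $d_1=0$, the components for $\pm d_2$ are $(\alpha_2r_2,0)$ and $(0,l_2\xi_2)$. Both must vanish, which is case (II).

If $d_1=-d_2$, then $C=C_\sigma(\alpha_1r_1,l_2\xi_2)$ and $C'=C_\sigma(\alpha_2r_2,l_1\xi_1)$ both lie in $\mathfrak h$, and $l_2\neq0$. Take $|\sigma|=1$. Since $\eps(e^{tC}E)=1+\frac12t^2\alpha_1l_2f_2$ stays positive, $g=l_2/\alpha_1$ is positive. The commutator $[C,C']$ is diagonal, with eigenvalues
\[
\alpha_1l_1,\qquad-\alpha_2l_2,\qquad\alpha_2l_2-\alpha_1l_1,\qquad0
\]
on $r_1$, on $r_2$, on $\sigma$, and on the shear stresses orthogonal to $\sigma$. By subtracting a combination of $A$ and the identity, we can make it annihilate $r_1$ and $r_2$. This shifts the last two eigenvalues equally, and by ($*$) both must then vanish. So $\alpha_1l_1=\alpha_2l_2$, which is case (III). \hfill$\square$

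\medskip
Applying the volume prescription of Ref.~\cite{KK} to both stresses means $\delta_\Pi=\delta_\pi=1$ and $\lambda=\lambda_\Pi=\lambda_\pi=0$. For $c_s^2>0$ this is unbounded. The vector $v=(1,0)$ is not an eigenvector of $Q$, and case (III) would require $2=\trace Q=2+c_s^2$.

If there is no bulk stress, the same proof applies with $\xi_2$ deleted, $\xi_1=\eps$ and $\mu_1=1+c_s^2$. Case (III) is then absent. Such a fluid is bounded if and only if
\begin{equation}
\delta_{\pi\pi}=(1+c_s^2)\tau_\pi\qquad\text{and}\qquad
\tau_{\pi\pi}\left(\tau_{\pi\pi}^2-\frac{6\eta\tau_\pi}{\eps}\right)=0 .
\label{pure}
\end{equation}

\section{Bounded Stress: Enough for Causality?}

Let $\mathcal P=(p+\Pi)I+\pi$ be the pressure tensor and $\mathcal M=\eps I+\mathcal P$ the inertia. In the rest frame, the principal part of momentum conservation is $\mathcal M\dot u+{\rm div}\,\mathcal P$. For a unit vector $n$, define the acoustic tensor by $\mathcal Aa=-\dot{\mathcal P}n$, where $\dot{\mathcal P}$ is the frozen rate for $L=an^T$. Apart from $V=0$, the characteristic speeds in the direction $n$ solve
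\[
\det(\mathcal A-V^2\mathcal M)=0 .
\]
We call a theory \emph{causal} if it is bounded and, at every accessible state, $\mathcal M>0$ and all roots $V^2$ lie in $[0,1]$ for all $n$.

\begin{theorem}\label{T3}
Let $\kappa\in\{-1,0,1\}$. A scale-invariant theory is causal if and only if $\kappa=1$ and it is of type {\rm(I)} with
\[
(\lambda,\mu_1)=(2,\tfrac23)\ \text{ or }\ (-2,\tfrac43),\qquad \mu_2\in\{0\}\cup[1,2].
\]
These theories are causal and obey the dominant energy condition on all of $\Omega$.
\end{theorem}

\noindent{\it Proof.} Suppose the theory is causal. By density, the linear function $\mathcal M(X)$ is nonnegative on $\bar\Omega$. It is positive at $E$, hence on all of $\Omega$. By continuity, $V^2\in[0,1]$ on $\Omega$, and two conditions hold on $\bar\Omega$:
\begin{itemize}
\item[(a)] If $n$ is a principal axis of $\pi$, then $0\le\mathcal A_{jj}\le\mathcal M_{jj}$ on each principal axis $j$.
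\item[(b)] If $n$ lies in a principal plane, the block of $\mathcal A$ on that plane has nonnegative determinant.
\end{itemize}

\noindent{\it Type (I).} Put $m'=m+\lambda$ and $a_\pm=\lambda^2/4\pm\kappa\lambda/2$. Equation (\ref{Ndot}) gives
\begin{align}
\mathcal M={}&(\mu_2\xi_2+m\trace N)I+\lambda N,\nonumber\\
\mathcal A={}&\big[\mu_2(\mu_2-1)\xi_2+m(m-1)\trace N\big]nn^T+a_+N+a_-(n\cdot Nn)I\nonumber\\
&+\big[(m-1)\lambda+a_+\big]n(Nn)^T+\big[m\lambda+a_-\big](Nn)n^T.\label{AI}
\end{align}
At $N=0$, condition (a) gives $\mu_2\in\{0\}\cup[1,2]$. Next take $\xi_2=0$ and $N=qq^T$ with $|q|=1$. The choices $n=q$ and $n\perp q$ give
\[
m,m'\in\{0\}\cup[1,2],\qquad 0\le a_-\le m,\qquad 0\le a_+\le m'.
\]

If $\kappa=\pm1$, then $a_\pm\ge0$ forces $|\lambda|\ge2$. This restriction is familiar for Maxwell fluids \cite{JosephSaut}. Hence $(m,m')=(0,2)$ or $(2,0)$. In the first case $a_-=1-\kappa$ must vanish, and in the second $a_+=1-\kappa$ must vanish. This gives the stated values.

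If $\kappa=0$, then $a_\pm>0$ and so $m,m'\geq1$. For $n$ at an angle $\varphi$ to $q$, the determinant in (b) is
\[
\tfrac14\lambda^2\,\big[m'\cos^2\varphi-m\sin^2\varphi\big]\big[(m'-1)\cos^2\varphi-(m-1)\sin^2\varphi\big].
\]
At the simple zero of the first bracket, the second equals $\lambda\cos^2\varphi/m\neq0$. The determinant changes sign, contradicting (b).

\medskip\noindent{\it Types (II) and (III).} Put $\mathcal K=\sum_i\mu_i(\mu_i-1)\xi_i$ and $\rho=\sum_i\alpha_i(\mu_i-1)$. Now $\mathcal M=hI+\pi$ and
\[
\mathcal Aa=\big[(\mathcal K+\tfrac16\ell)\,a\cdot n+\rho\,a\cdot\pi n\big]n+\tfrac12\ell a+\delta_\pi(a\cdot n)\pi n-\kappa[\omega,\pi]n,
\]
with $\omega=(an^T-na^T)/2$. At the states $(r_i,0)$, condition (a) gives $l_i\ge0$ and $0\le\mu_i\le2$. Hence $\alpha_i\ge0$.

The largest possible modulus of an eigenvalue of $\pi$ at given $x$ is $k_0=\sqrt{2/3}\,R$, and $\mathcal M\geq0$ means $h\ge k_0$. This implies $\mu_1>0$ in type (II), and $\mu_1,\mu_2>0$ in type (III). We call type (III) \emph{degenerate} if one $\alpha_i$, say $\alpha_2$, vanishes. In that case, at $x=r_1+\epsilon r_2$ we have $\ell=g\epsilon$ and $R^2=2g\epsilon$.

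Let $\kappa=\pm1$. For $n=e_1$ and diagonal $\pi$, we have $\mathcal A_{22}=\frac12[\ell-\kappa(\pi_{11}-\pi_{22})]$. Taking $\pi=\pm R\,{\rm diag}(1,-1,0)/\sqrt2$ gives $\ell\ge\sqrt2R$. This fails in the degenerate case as $\epsilon\to0$. Otherwise, at $x=v$ we have $R^2=\ell>0$, so $\ell(v)\ge2$. But $\mathcal A_{11}\le\mathcal M_{11}$ at $(v,0)$ gives
\[
\tfrac23\ell(v)\le\sum_i\alpha_i\mu_i(2-\mu_i)\le1,
\]
a contradiction.

Let $\kappa=0$ and $n=e_1$. For $|k|\le k_0$, consider the boundary state with
\[
\pi_{11}=k,\quad\pi_{22}=\pi_{33}=-k/2,\quad\pi_{12}^2=\tfrac34(k_0^2-k^2),\quad\pi_{13}=\pi_{23}=0.
\]
The determinant in (b) is
\begin{equation}
\tfrac12\ell\,\big[\mathcal K+\tfrac23\ell+(\rho+\delta_\pi)k\big]-\tfrac34\rho\,\delta_\pi(k_0^2-k^2).
\label{det}
\end{equation}
In the degenerate case, (a) at $(r_1,0)$ gives $\rho=\mu_1-1\ge0$. If $\rho>0$, then (\ref{det}) at $k=0$ equals $-\frac12g\rho\mu_2\epsilon+O(\epsilon^2)$, which is negative. If $\rho=0$, it is negative at $k=-k_0$ for small $\epsilon$.

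In the remaining cases take $\xi_i=\alpha_i/\mu_i$, with $\xi_2=0$ in type (II). Then $h=1$, $\mathcal K=\rho$ and $\ell=\frac32\delta_\pi k_0^2>0$, and (\ref{det}) factorizes as
\[
\tfrac34\delta_\pi\,(k+k_0^2)(\rho k+\delta_\pi k_0^2).
\]
Condition (a) for transverse waves gives $\ell/2\le1-k_0$, so $k_0<1$. The zero $k=-k_0^2$ therefore lies inside $(-k_0,k_0)$. It is simple because $\delta_\pi>\rho$. Indeed, $\delta_\pi-\rho=1$ in type (II), and $\rho\le\max\mu_i-1\le\frac12\max\mu_i<\delta_\pi$ in type (III). Again (b) fails.

\medskip\noindent{\it Sufficiency.} Write $N=\sum_jq_jq_j^T$. For the two stated choices, $\mathcal A$ in Eq.~(\ref{AI}) is symmetric. The terms containing $N$ contribute to the quadratic forms as follows:
\begin{align*}
\lambda=2:&\quad a\cdot\mathcal Aa=a\cdot\mathcal Ma=2\textstyle\sum_j(q_j\cdot a)^2,\\
\lambda=-2:&\quad a\cdot\mathcal Aa=2\textstyle\sum_j|n\times(q_j\times a)|^2,\qquad a\cdot\mathcal Ma=2\sum_j|q_j\times a|^2 .
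\end{align*}
The terms containing $\xi_2$ add $\mu_2(\mu_2-1)\xi_2(a\cdot n)^2$ and $\mu_2\xi_2|a|^2$, respectively. Hence $0\le\mathcal A\le\mathcal M$ and $\mathcal M>0$ on $\Omega$, so $V^2\in[0,1]$. Finally,
\[
\mathcal P=(\mu_2-1)\xi_2I\pm(2N-I\trace N)
\]
has its eigenvalues in $[-\eps,\eps]$. \hfill$\square$

\medskip
The two surviving choices have a simple meaning in Eq.~(\ref{memory}). For $\lambda=2$ we have $\dot\Phi=L\Phi$, the law of a material line element. For $\lambda=-2$ we have $\dot\Phi=(\theta I-L^T)\Phi$, the law of a material area element. These are the counterparts, for shear, of the cell volume of Ref.~\cite{KK}. In the frozen limit $N$ describes the known elastic media given by the quadratic and quartic terms of the Skyrme model \cite{Gibbons,KS,Wong}. What Theorem \ref{T3} adds is that relaxation preserves their causality and that there are no other possibilities.

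Without bulk stress $\mu_1=1+c_s^2\geq1$, and the same proof leaves a single set of coefficients:
\[
p=\frac\eps3,\qquad\frac{\eta}{\tau_\pi}=\frac{\eps+p}2,\qquad\delta_{\pi\pi}=\frac43\tau_\pi,\qquad\tau_{\pi\pi}=-2\tau_\pi,\qquad\kappa=1 .
\]

The causal theories also extend to nonlinear equations of state. Let $0<p(\eps)<\eps$ and $p'\le1/3$. Define $\xi_i$ by Eq.~(\ref{xi}) with $(\mu_1,\mu_2)=(\frac23,2)$, and choose
\begin{gather*}
\beta_\Pi=\tfrac13(\eps+5p)-p'(\eps+p),\qquad\delta_\Pi=\tfrac53-p',\qquad\lambda_\Pi=-\tfrac13-p',\\
\beta_\pi=\tfrac12(\eps-p),\qquad\delta_\pi=\tfrac23,\qquad\lambda_\pi=-1,\qquad\lambda=2,\qquad\kappa=1 .
\end{gather*}
Both viscosities are positive. Substitution gives $\ell=\frac43\xi_1$ and Eq.~(\ref{xidot}) with $\alpha_2=0$ and $f_2=1-f_1=(\eps+3p)/(4\eps)$. Neither Step 1 nor the sufficiency argument used the constancy of $f_i$. So this theory is causal whenever $\tau_\Pi\ge f_2\tau_\pi$.

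These results have definite limits. Theorem \ref{T1} is general, but the classifications are complete only for scale-invariant coefficients, and Theorem \ref{T3} only for the three values of $\kappa$. The counterexamples are solutions on prescribed curved backgrounds, with deformations much faster than the relaxation. We do not claim that they occur in a given collision. The positive results hold as long as a solution is smooth, and they do not exclude the formation of shocks \cite{DHR}.

In summary, with shear the stress stays under control only if the second-order coefficients satisfy exact relations. Coefficients obtained from a microscopic calculation need not satisfy them, and Eq.~(\ref{Delta}) gives a direct test.

\section*{References}
\begin{thebibliography}{99}
\bibitem{KK} Kodama T and Koide T 2008 arXiv:0812.4138
\bibitem{DKKM} Denicol G S, Kodama T, Koide T and Mota Ph 2008 arXiv:0808.3170
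\bibitem{IS} Israel W and Stewart J M 1979 {\it Ann. Phys.} {\bf 118} 341
\bibitem{DNMR} Denicol G S, Niemi H, Moln\'ar E and Rischke D H 2012 {\it Phys. Rev.} D {\bf 85} 114047
\bibitem{DJG} Denicol G S, Jeon S and Gale C 2014 arXiv:1403.0962
\bibitem{BDHNR} Bemfica F S, Disconzi M M, Hoang V, Noronha J and Radosz M 2021 {\it Phys. Rev. Lett.} {\bf 126} 222301
\bibitem{Cordeiro} Cordeiro I, Speranza E, Bemfica F S, Disconzi M M and Noronha J 2026 arXiv:2607.05639
\bibitem{ChiuShen} Chiu C and Shen C 2021 arXiv:2103.09848
\bibitem{Plumberg} Plumberg C, Almaalol D, Dore T, Noronha J and Noronha-Hostler J 2022 {\it Phys. Rev.} C {\bf 105} L061901
\bibitem{MS} Martinez M and Strickland M 2009 arXiv:0902.3834
\bibitem{Pratt} Pratt S 2007 arXiv:0711.3911
\bibitem{Chiu} Chiu C, Denicol G, Luzum M and Shen C 2025 arXiv:2508.05292
\bibitem{Gav} Gavassino L 2025 arXiv:2501.12543
\bibitem{Renardy} Renardy M 2005 {\it Systems Control Lett.} {\bf 54} 1183
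\bibitem{Wilson} Wilson L M Z 2007 {\it Controllability of Non-Newtonian Fluids under Homogeneous Flows} (thesis, Naval Postgraduate School)
\bibitem{AS} Agrachev A A and Sachkov Yu L 2004 {\it Control Theory from the Geometric Viewpoint} (Berlin: Springer) ch 5
\bibitem{Bernstein} Bernstein B 1960 {\it Arch. Ration. Mech. Anal.} {\bf 6} 89
\bibitem{JS} Johnson M W and Segalman D 1977 {\it J. Non-Newtonian Fluid Mech.} {\bf 2} 255
\bibitem{Hulsen} Hulsen M A 1990 {\it J. Non-Newtonian Fluid Mech.} {\bf 38} 93
\bibitem{JosephSaut} Joseph D D and Saut J C 1986 {\it J. Non-Newtonian Fluid Mech.} {\bf 20} 117
\bibitem{Gibbons} Gibbons G W 2003 arXiv:hep-th/0302149
\bibitem{KS} Karlovini M and Samuelsson L 2004 arXiv:gr-qc/0401115
\bibitem{Wong} Wong W W-Y 2010 arXiv:1011.3029
\bibitem{DHR} Disconzi M M, Hoang V and Radosz M 2023 {\it Lett. Math. Phys.} {\bf 113} 55
\end{thebibliography}

\end{document}
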